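\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\re}{{\rm Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Milnor monodromies over degeneracy loci\\ and their Jordan normal forms}
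\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the integral Milnor monodromy, in every degree, of a non-degenerate function on the pull-back of a homogeneous variety by a non-degenerate map. Complete intersections and determinantal singularities are special cases. The singularities need not be isolated, the Newton polyhedra need not be convenient, and the eigenvalue $1$ is included. We also prove a Thom--Porteous type formula for the numbers of Jordan blocks and, for generic coefficients, a formula valid over an arbitrary variety.
\end{abstract}

\section{Introduction}\label{sec:1}

This paper describes the monodromy of a function on a singular subvariety of $\CC^n$ in terms of Newton polyhedra. Let $f_0,f_1,\ldots,f_k$ be non-zero polynomials on $\CC^n$ vanishing at $0$, with Newton polyhedra $\Gamma_j=\Gamma_+(f_j)$. For a closed algebraic subset $Y\subset\CC^k$ containing $0$, put
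\[
f=(f_1,\ldots,f_k),\qquad W=f^{-1}(Y),\qquad g=f_0|_W.
\]
Let $F_0$ be the Milnor fiber of $g$ at $0$, and let $\Phi_q$ be the pull-back on $H^q(F_0;\ZZ)$ by the geometric monodromy.

The choice $Y=\{0\}$ gives complete intersections. When these are convenient and non-degenerate, the eigenvalues of the monodromy are classical (see Oka \cite{O}). Esterov and Takeuchi \cite[Theorem 1.1]{ET} determined the Jordan blocks for the eigenvalues $\lambda\neq1$. They used a symmetry of weights which fails for $\lambda=1$ and for non-isolated singularities. For non-degenerate isolated hypersurface singularities all eigenvalues are treated by Matsui--Takeuchi \cite{MT}, Stapledon \cite{St} and Jung--Kim--Saito--Yoon \cite{JKSY}. Non-isolated hypersurface singularities are studied by T.~Saito \cite{TS}, and families of complete intersections by Saito--Takeuchi \cite{ST}, in both cases outside a set of bad eigenvalues. For isolated singularities defined by maximal minors, see Esterov \cite{E} and a remark in \cite[Section 4]{ET}.

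Our aim is to determine the monodromy without the restrictions of \cite{ET}. Let $h_j(u)=\min_{a\in\Gamma_j}\langle a,u\rangle$ for $u\in\RR^n_{\geq0}$. We call $Y$ \emph{homogeneous} if it is invariant under the torus $H\subset(\CC^*)^k$ generated by the cocharacters $(h_1(u),\ldots,h_k(u))$, $u\in\ZZ^n_{\geq0}$. Equivalently, $Y$ is cut out by polynomials in each of which all monomials $y^b$ give the same Minkowski sum $\sum b_j\Gamma_j$. This always holds for $Y=\{0\}$. It also holds if $W$ is defined by the minors of any size of a matrix whose $(i,j)$ entry has Newton polyhedron $\Gamma_i'+\Gamma_j''$.

Our answer has two ingredients. The first depends only on the polyhedra. Let $A_j$ be the set of vertices of $\Gamma_j$, let $A=A_0\sqcup\cdots\sqcup A_k$, and fix a generic $\omega\in\RR^A$. Let $\Delta$ consist of the subsets $\tau\subset A$ with the following property: for some $u\in\RR^n_{>0}$ and $v\in\RR^n$, and all $j$, every element of $\tau\cap A_j$ minimizes both $\langle a,u\rangle$ and $\langle a,v\rangle+\omega_a$ over $a\in A_j$. This simplicial complex encodes a fine mixed subdivision of the compact faces of $\sum\Gamma_j$. Put
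\[
\sigma_\tau=\{u\in\RR^n_{\geq0}\mid h_0(u)=0,\ \langle a,u\rangle=h_j(u)\text{ for all $j$ and } a\in\tau\cap A_j\}.
\]
For $I\subset\{1,\ldots,n\}$ and $J\subset\{1,\ldots,k\}$, let $\Delta_J$ be the restriction of $\Delta$ to $A_0\sqcup\bigsqcup_{j\in J}A_j$. Call $\tau\in\Delta_J$ \emph{$(I,J)$-interior} if it meets $A_0$ and the functions $u_i$ ($i\in I$) and $h_j$ ($j\in J$) vanish on $\sigma_\tau$. In the ring $R=\ZZ[z_a^{\pm1}\mid a\in A]$ set
\[
[\tau]=\prod_{a\in\tau}(z_a-1),\qquad \xi_i=\prod_{a\in A}z_a^{a_i},\qquad T_j=\prod_{a\in A_j}z_a.
\]
We denote by $N_{I,J}$ the ideal of $R/([\tau]\mid\tau\notin\Delta_J)$ generated by the $[\tau]$ with $\tau$ $(I,J)$-interior.

The second ingredient depends only on $Y$. Put $Y(\varrho)=Y\cap\{|y_j|\leq\varrho_j \text{ for all } j\}$. We take $\varrho_j=s^{\nu_j}$ with $\nu\in\RR^k_{>0}$ generic and $s>0$ small. Let $\cS_j$ be the sheaf on $Y(\varrho)$ whose stalk is $\ZZ$ where $|y_j|<\varrho_j$, and is the free abelian group on the values of $\arg y_j$ where $|y_j|=\varrho_j$. Sending each value to $1$ defines both the passage from the boundary to the interior and an augmentation $\cS_j\to\ZZ$. We let $T_j$ act on $\cS_j$ by subtracting $2\pi$. Triangulate $Y(\varrho)$ so that the sets $\{|y_j|=\varrho_j\}$ are subcomplexes, and let $M_J^\bullet$ be the simplicial cochain complex with coefficients in $\cS_J=\bigotimes_{j\in J}\cS_j$. It is a complex of modules over $\Lambda=\ZZ[T_1^{\pm1},\ldots,T_k^{\pm1}]$. For $Y=\{0\}$ it is just $\ZZ$.

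\begin{theorem}\label{main}
Assume that $Y$ is homogeneous and that $(f_0,\ldots,f_k)$ is non-degenerate (Definition \ref{ND}). Consider the bounded complex of finitely generated $R$-modules
\[
C^q=\bigoplus_{|I|-|J|+p=q+1}N_{I,J}\otimes_\Lambda M_J^p.
\]
Its differential is the sum, with Koszul signs, of the multiplications $\xi_i-1\colon N_{I,J}\to N_{I\sqcup\{i\},J}$, the coboundary of $M_J^\bullet$, and the maps from $J$ to $J\setminus\{j\}$ which set $z_a=1$ for $a\in A_j$ and apply the augmentation of $\cS_j$. Then for every $q$ there is an isomorphism
\[
H^q(F_0;\ZZ)\simeq H^q(C^\bullet)
\]
under which $\Phi_q$ is the multiplication by $T_0$.
\end{theorem}

For $Y=\{0\}$ we deduce in Theorem \ref{CI} a formula for the number of Jordan blocks of each size, eigenvalue and degree. It includes the eigenvalue $1$, which was left open in \cite{ET}.

For cones there is also a closed formula which reduces the problem to complete intersections. Let $Y$ be a cone of pure codimension $c\geq1$, and let $IH^*$ denote intersection cohomology with complex coefficients, starting in degree $0$. Put $\alpha_e=\dim IH^{e-c}(Y)$. Let $\chi_e$ be the Euler characteristic of $IH^*$ of the preimage of $Y$ under a generic affine map $\CC^e\to\CC^k$. Define integers $\beta_e$ by
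\begin{equation}\label{beta}
(1+w)^2\sum_e\beta_ew^e=(1+w)\sum_e(-1)^{e-c}\chi_ew^e-\sum_e\alpha_ew^e.
\end{equation}

\begin{theorem}\label{cone}
Let $Y$ be such a cone. Assume that $\Gamma_1=\cdots=\Gamma_k=\Gamma$ is convenient and that $(f_0,\ldots,f_k)$ is non-degenerate. Fix $\lambda\in\CC^*$, $i\geq1$ and $l\in\ZZ$. Let $\JJ_e$ (resp.\ $\JJ_e'$) be the number of Jordan blocks of size $i$ and eigenvalue $\lambda$, in degree $n-e-1-l$, for a non-degenerate function with Newton polyhedron $\Gamma_0$ on a non-degenerate complete intersection of codimension $e$ with Newton polyhedra $\Gamma,\ldots,\Gamma$ (resp.\ $\Gamma,\ldots,\Gamma,2\Gamma$). Both are $0$ for $e\geq n$. Then the number of such blocks in the monodromy on $IH^{n-c-1-l}(F_0)$ is
\[
\sum_{e=c}^{n-1}\Big\{\alpha_e\JJ_e+\beta_e\big(\JJ'_e-\JJ_e-\JJ'_{e+2}+\JJ_{e+2}\big)\Big\}.
\]
\end{theorem}

If $W$ has an isolated singularity, then $IH^*(F_0)=H^*(F_0;\CC)$. If $\Gamma_0$ is convenient and $\lambda\neq1$, the numbers $\JJ_e,\JJ_e'$ are those computed in \cite{ET}. Thus the mixed volume formulas of that paper carry over to these degeneracy loci.

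In Section \ref{sec:6} we remove the homogeneity as well, so that every algebraic germ $W$ is covered. There the coefficients are generic rather than explicitly non-degenerate, and $M_J^\bullet$ is replaced by a complex of sheaves on a fan attached to $Y$. We do not study Hodge filtrations or monodromies at infinity.

Several ideas are borrowed. We use the Cayley trick \cite{DK} and the degeneration of coefficients from Viro's patchworking (see \cite{Stu}). Rings like $R/([\tau])$ describe the monodromy of hypergeometric systems in Borisov--Horja \cite{BH}. A Koszul complex of ideals of interior faces is used by Larson--Payne--Stapledon \cite{LPS} to resolve local face modules. The proof of Theorem \ref{cone} adapts to perverse sheaves the degeneration of cycles to Borel-invariant ones \cite{Hir}. It computes cohomology groups of a kind for which upper bounds are given in \cite{SFFK}.

\section{Preliminaries on families and non-degeneracy}\label{sec:2}

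For sheaves we follow \cite{KS}. We write $\psi$ for nearby cycles and $H^*$ also for hypercohomology. A real weight vector is \emph{generic} if it avoids finitely many hyperplanes. We put $s^w=(s^{w_1},\ldots,s^{w_m})$.

\begin{lemma}\label{hardt}
Suppose given finitely many semialgebraic families, each with a finite semialgebraic partition, over $\RR^m_{>0}$. Then there is a finite arrangement of rational linear hyperplanes in $\RR^m$, and for each chamber $\mathcal C$ a connected open set $O\subset\RR^m_{>0}$, such that:
\begin{enumerate}
\item the partitioned families are topologically trivial over $O$;
\item for $w$ in a given compact subset of $\mathcal C$ and $s$ small, $s^w\in O$;
\item for $w\in\overline{\mathcal C}$ and $0<s\leq1$, $s^wO\subset O$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hardt's theorem \cite{Ha} the families are trivial over each component of $\{D\neq0\}$ for some polynomial $D\neq0$. Take the hyperplanes on which two monomials of $D$ have equal weight. Let $O$ be the set where the term of least weight on $\mathcal C$ exceeds, in absolute value, the sum of the absolute values of the others. This set is convex in logarithmic coordinates and has the required properties.
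\end{proof}

In particular, if a sheaf is locally constant on the pieces of the partition, its higher direct images with proper supports are locally constant over $O$.

\begin{lemma}\label{mono}
Let $Z\subset E\times[\kappa_1,\kappa_2]$ be closed, with $E$ locally compact and with fibers $Z_\kappa$ increasing in $\kappa$. Let $\mathcal G$ be a complex of sheaves on $E$. If the groups $H^*_c(Z_\kappa;\mathcal G)$ form local systems on the interval, then the restriction $H_c^*(Z_{\kappa_2};\mathcal G)\to H_c^*(Z_{\kappa_1};\mathcal G)$ is bijective.
\end{lemma}

\begin{proof}
Restriction to the constant subfamily with fiber $Z_{\kappa_1}$ is a morphism of local systems, and it is bijective at $\kappa_1$.
\end{proof}

Now let $Y$ be homogeneous. For $\emptyset\neq I\subset\{1,\ldots,n\}$ put $J(I)=\{j\geq1\mid f_j|_{\CC^I}\not\equiv0\}$. Fix an $H$-invariant algebraic Whitney stratification of each $\CC^{J(I)}$ in which $Y\cap\CC^{J(I)}$ is a union of strata. For $u\in\RR^I_{>0}$, let $f_j^{I,u}$ be the part of $f_j|_{\CC^I}$ of least $u$-weight.

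\begin{definition}\label{ND}
The tuple $(f_0,\ldots,f_k)$ is \emph{non-degenerate} if the following holds for all $I$, $u$ and all strata $S\subset\CC^{J(I)}$. The map $f^{I,u}=(f_j^{I,u})_{j\in J(I)}$ on $(\CC^*)^I$ is transversal to $S$ and, if $f_0|_{\CC^I}\not\equiv0$, the map $(f_0^{I,u},f^{I,u})$ is transversal to $\{0\}\times S$.
\end{definition}

For $Y=\{0\}$ and convenient polynomials this is the condition used in \cite{ET}.

\begin{proposition}\label{const}
Generic tuples are non-degenerate, and all non-degenerate tuples with the same Newton polyhedra give isomorphic pairs $(H^q(F_0;\ZZ),\Phi_q)$. If $f_1,\ldots,f_k$ are convenient and $Y$ has pure dimension, the same holds for $IH^q(F_0)$.
\end{proposition}

\begin{proof}
Fix finite supports, and let $Z$ be the set of non-degenerate tuples with these supports and the given polyhedra. For each $I$ take a smooth toric modification $\pi$ of $\CC^I$ whose fan refines the dual fans of the non-zero $f_j|_{\CC^I}$. In a toric chart write $f_j\circ\pi=w^{b_j}\tilde f_j$ with $\tilde f_j(0)\neq0$. For $j\in J(I)$, the support function of $f_j|_{\CC^I}$ at $u$ equals $h_j(u')$, where $u'$ extends $u$ by large entries. So $(w^{b_j})_{j\in J(I)}$ comes from an element of $H$, and $f\circ\pi$ and $\tilde f$ pull each stratum back to the same subset of the torus.

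Non-degeneracy therefore means that, on every orbit in $\pi^{-1}(0)$, the map $\tilde f$ is transversal to each $S$ and $(\tilde f_0,\tilde f)$ to each $\{0\}\times S$. This condition is constructible. It is generic by Sard's theorem, and open by Whitney's condition (a) and the compactness of $\pi^{-1}(0)$. Hence $Z$ is Zariski open, dense and connected.

Let $\cK=\ZZ_Y$ and consider the universal family on $\CC^n\times Z$. We claim that $\psi_{f_0}(f^*\cK)|_{\{0\}\times Z}$ is locally constant and commutes with restriction to points of $Z$. Filtering by the tori $(\CC^*)^I$, we may replace $f^*\cK$ by its extension by zero from one torus on which $f_0\not\equiv0$. By proper base change it then suffices to work near a point $w\in\pi^{-1}(0)$.

Let $w'$ be the coordinates vanishing at $w$. After multiplying one of them by a unit, $f_0\circ\pi$ is a monomial in $w'$, multiplied by $\tilde f_0$ if $\tilde f_0(w)=0$. Consider the map given by $w'$, the projection to $Z$ and, in the latter case, $\tilde f_0$. It is a submersion on the Whitney strata $\tilde f^{-1}(S)$. By Thom's first isotopy lemma \cite{M}, the stratification is locally trivial over this map. So the sheaf, the function $f_0\circ\pi$ and the set $\pi^{-1}(0)$ are simultaneously locally trivial over $Z$. This proves the claim and the assertion on $H^q$.

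In the convenient case the argument applies to $\cK=IC_Y$. It also shows that $f$ is transversal to the strata on a punctured neighborhood of $0$, so that $f^*IC_Y$ is a shift of $IC_W$ there.
\end{proof}

\section{Sheaves of arguments and generic equations}\label{sec:3}

Let $X\subset\CC^m$ be any closed algebraic subset containing $0$. Let $B=B_0\sqcup\cdots\sqcup B_k$ be a union of non-empty finite sets indexing non-constant monomials $p_b$, and put $\ell_j=\sum_{b\in B_j}c_bp_b$. In this section $F_0$ is the Milnor fiber of $\ell_0$ on $X\cap\{\ell_1=\cdots=\ell_k=0\}$, for Zariski generic $c\in\CC^B$.

Given $r\in\RR^B_{>0}$, put $\mu_j=\max_{b\in B_j}r_b|p_b|$. We say that $b\in B_j$ \emph{dominates} at $x$ if $r_b|p_b(x)|=\mu_j(x)>0$. We define a sheaf $\cR_j$ as follows. Its stalk is zero where $\mu_j=0$. Elsewhere it is the free abelian group on the choices of a real value of $\arg p_b(x)$ for every dominating $b\in B_j$. To pass to a nearby point, one continues the arguments and forgets those that no longer dominate.

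The variable $z_b$ acts by adding $2\pi$ to the $b$-th argument, and trivially if $b$ does not dominate. Put $T_j=\prod_{b\in B_j}z_b$. Sending every choice to $1$ gives an augmentation $\cR_j\to\ZZ$. We set
\[
\mm=\ker(\cR_0\to\ZZ),\qquad \mathcal D_j=\big[\cR_j/(T_j-1)\to\ZZ\big]\quad(j\geq1),
\]
where $\mathcal D_j$ is placed in degrees $-1$ and $0$.

\begin{theorem}\label{key}
Let $\omega\in\RR^B$ be generic, let $0\ll U\ll U'$, and let $s>0$ be small. Put $r=s^\omega$, $\e=s^U$, $t=s^{U'}$ and $\Omega=X\cap\{\max|x_i|\leq\e\}$. Then
\[
H^q(F_0;\ZZ)\simeq H^{q+1}\big(\Omega\cap\{\mu_0\geq t\};\ \mm\otimes\mathcal D_1\otimes\cdots\otimes\mathcal D_k\big),
\]
and the monodromy corresponds to $T_0$.
\end{theorem}

\begin{proof}
(A) We first average over the arguments of the coefficients. Choose a Whitney stratification of the universal variety in $X\times\CC^B$ which satisfies Thom's condition for $\ell_0$ \cite{Hi} and is compatible with $\{0\}\times\CC^B$. By the second isotopy lemma \cite{M}, the variety and the function $\ell_0$ are locally trivial over $\CC^B$ near $\{0\}\times\{D\neq0\}$, for some polynomial $D\neq0$. As $\omega$ is generic and $s$ is small, one term of $D$ outweighs the others on the compact torus
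\[
\Theta=\{c\mid c_b=r_be^{-\sqrt{-1}\theta_b},\ \theta\in\RR^B\}.
\]
So $D$ has no zero on $\Theta$.

Let $\cL$ be the direct image with proper supports of $\ZZ$ under $\RR^B\to\Theta$, with $z_b$ acting by $\theta_b\mapsto\theta_b+2\pi$. Let $\iota$ be the inclusion of $\{\re\ell_0<0,\ \ell_1=\cdots=\ell_k=0\}$ in $X\times\Theta$. The complex $\Psi=(R\iota_*\ZZ)|_{\{0\}\times\Theta}$ is locally constant, with stalk cohomology $H^*(F_0)$. Hence
\[
H^{q+|B|}(\Theta;\Psi\otimes\cL)=H_c^{q+|B|}(\RR^B;\Psi)\simeq H^q(F_0).
\]
The element $T_0$ corresponds to the loop $e^{-\sqrt{-1}\theta}\ell_0$, so it acts as the monodromy. Now put
\[
G=\{(x,c)\in\Omega\times\Theta\mid t+\re\ell_0\leq0,\ \ell_1=\cdots=\ell_k=0\}.
\]
By semialgebraic triviality of the functions $\max|x_i|$ and $\re\ell_0$ near the value $0$, we get
\begin{equation}\label{avg}
H^q(F_0)\simeq H^{q+|B|}(G;\cL)
\end{equation}
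for fixed $r$ and $0<t\ll\e\ll1$.

Apply Lemma \ref{hardt}, with parameters $(r,\e,t)$, to $G$ and to the sets introduced in (B). Let $O$ belong to the chamber that contains $(\omega,U,U')$ for $0\ll U\ll U'$. By properties 2 and 3, $O$ contains both $(s^\omega,s^U,s^{U'})$ and the points $(s^\omega,\e,t)$ with $t\ll\e\ll1$. So \eqref{avg} holds for the parameters in the statement.

\smallskip
(B) Next we replace sums by extreme terms. On $E=\Omega\times\Theta\times\CC^k$, with coordinates $v_1,\ldots,v_k$ on the last factor and $v_0=1$, put $\phi_b=\re(v_jc_bp_b)$ for $b\in B_j$. Adjoin to the $0$-th block of functions the constant $t$. With sums and extrema taken over the $j$-th block, define
\[
G'=\Big\{\sum\phi_b\leq0\text{ for all }j\Big\},\qquad G_d=\{\max\phi_b+d\min\phi_b\leq0\text{ for all }j\}.
\]
A closed half-plane has no cohomology with compact supports. Integrating over $\CC^k$ therefore gives $H^*(G;\cL)\simeq H_c^{*+2k}(G';\cL)$. Let $d=|B|+1$. Then $G_d$ contains $G'$ and $G_1$, and we claim that both restriction maps on $H_c^*(\,\cdot\,;\cL)$ are bijective.

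It suffices to check this on each locally closed piece $E_\sigma\subset E$ on which $\{b\mid\phi_b<0\}$ is a fixed set $\sigma$. Let $G'(\kappa)$ and $G_1(\kappa)$ be the subsets of $E_\sigma$ obtained from $G'$ and $G_1$ by multiplying $r_b$ by $\kappa$ for all $b\in\sigma$. Both increase with $\kappa$. We have $G_d\cap E_\sigma=G_1(d)$ and
\[
G_1(1/d)\subset G'(1)\subset G_1(d)\subset G'(d^2).
\]
For $s$ small the modified parameters stay in $O$ for all $\kappa\in[1/d,d^2]$. By Lemma \ref{mono}, restriction is bijective within each of the two families. In the displayed chain, the restriction from $G_1(d)$ to $G'(1)$ is therefore both injective and surjective. This proves the claim.

\smallskip
(C) Finally we lift $G_1$ to $\Omega\times\RR^B\times\CC^k$ and push forward to $\Omega$ with proper supports. The lift is a fiber product over $j$, so we treat each block separately.

Let $j\geq1$ and $x\in\Omega$. Let $V_x\subset\RR^{B_j}\times\CC$ be the open set $\{\max\phi_b+\min\phi_b>0\}$. It is empty if $\mu_j(x)=0$. Otherwise, on $V_x$ we have $v_j\neq0$, and $v_jc_bp_b$ is not a negative real number for any dominating $b$. For these $b$, move $\theta_b$ linearly to the nearest value for which $v_jc_bp_b>0$. This does not decrease any $\phi_b$. It is thus a deformation retraction of $V_x$ onto
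\[
\{v_j\neq0,\ v_jc_bp_b>0\text{ for all dominating }b\},
\]
a set which lies entirely in $V_x$. Its components are contractible. They are indexed by the choices of the dominating $\arg p_b$, modulo a simultaneous shift by $2\pi$.

So the direct image of the open set is concentrated in the top degree $|B_j|+2$, with stalk $H_0(V_x)$. Following a point of $V_x$ into nearby fibers identifies this sheaf with $\cR_j/(T_j-1)$. The closed complement therefore gives $\mathcal D_j[-|B_j|-2]$.

For $j=0$ the open set is all of $\RR^{B_0}$ if $\mu_0(x)<t$. If $\mu_0(x)\geq t$, the same retraction gives the stalk of $\cR_0$. The closed complement thus gives $\mm_{\{\mu_0\geq t\}}[1-|B_0|]$. All stalks are free abelian groups and all maps commute with the $z_b$. The theorem follows from \eqref{avg}, (B) and the K\"unneth formula.
\end{proof}

\section{Integral monodromies over homogeneous loci}\label{sec:4}

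In this section we prove Theorem \ref{main}. By Proposition \ref{const} we may take each $f_j$ generic with support $A_j$. The complex $\Delta$ does not change if we rescale $\omega$ by a positive number, add a constant on each $A_j$, or perturb it slightly. So we may assume that $\omega$ is positive and that, for $j\geq1$, it is as close as we wish to $\nu_j$ on $A_j$.

Apply Theorem \ref{key} to $X=\CC^n\times Y$, the function $f_0$ and the equations $f_j(x)-y_j=0$. Rescaling a block $B_j$ with $j\geq1$ has no effect, so we may give $y_j$ the weight $0$. From now on $\mu_j$ and $\cR_j$ are formed from $A_j$ alone. Put
\[
P=\{x\in\CC^n\mid \max|x_i|\leq\e,\ \mu_0(x)\geq t\},\qquad \mu=(\mu_1,\ldots,\mu_k).
\]
The complex $\mathcal D_j$ is acyclic where $|y_j|>\mu_j(x)$, and $\mu_j\leq\e$ on $P$. Hence we may restrict to $\Omega_1=\{(x,y)\mid x\in P,\ y\in Y(\mu(x))\}$, and we obtain
\begin{equation}\label{pull}
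H^q(F_0)\simeq H^{q+1}\Big(\Omega_1;\ \mm\otimes\bigotimes_{j=1}^k\big[\cR_j\otimes_{\ZZ[T_j^{\pm1}]}\cS_j\to\ZZ\big]\Big).
\end{equation}
Here $\cS_j$ is formed with the radius $\mu_j(x)$. The complex in \eqref{pull} has the terms $\cN_J\otimes_\Lambda\cS_J$ in degree $-|J|$, where
\[
\cN_J=\mm\otimes\bigotimes_{j\in J}\cR_j.
\]
The stalks of $\cN_J$ are free over $\Lambda_J=\ZZ[T_j^{\pm1}\mid j\in J]$. Note that \eqref{pull} holds for generic tuples with any finite supports $A_j$, any generic positive $\omega$ and any $Y$.

\begin{lemma}\label{prod}
If $Y$ is homogeneous, we may replace $\Omega_1$ in \eqref{pull} by $P\times Y(\varrho)$.
\end{lemma}

\begin{proof}
Put $\eta_j(x)=\max_{a\in A_j}|x^a|$. If $|x_i|=e^{-u_i}$, then $\eta_j(x)=e^{-h_j(u)}$. So $\eta(x)=(\eta_1(x),\ldots,\eta_k(x))$ lies in the closure of $H$ for all $x\in P$.

By Lemma \ref{hardt}, for small $\delta>0$ the family $Y(\varrho')$, with its faces $\{|y_j|=\varrho'_j\}$, is trivial over the box $Q=\prod_j[s^{\nu_j+\delta},s^{\nu_j-\delta}]$. As $Q$ is contractible, a trivialization also identifies the sheaves $\cS_j$. By our choice of $\omega$ we have $\mu(x)\in\eta(x)Q$. Consider the compact space
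\[
\widetilde\Omega=\{(x,\varrho',y)\mid x\in P,\ \varrho'\in Q,\ \eta(x)\varrho'=\mu(x),\ y\in Y(\varrho')\}.
\]
The trivialization gives a map $\pi_1\colon\widetilde\Omega\to P\times Y(\varrho)$, and $(x,\varrho',y)\mapsto(x,\eta(x)y)$ gives a map $\pi_2\colon\widetilde\Omega\to\Omega_1$. The two complexes have the same pull-back to $\widetilde\Omega$, because $\cR_j$ vanishes where $\eta_j=0$. The fibers of $\pi_1$ are boxes, so $\pi_1^*$ is bijective on cohomology.

For $\pi_2^*$ it suffices to work over one point $x\in P$. The fiber of $\widetilde\Omega$ there is the product of a box and one $Y(\varrho')$, so we need only consider $\eta(x)\colon Y(\varrho')\to Y(\mu(x))$. Let $u_i=1$ if $x_i=0$, and $u_i=0$ otherwise. Then $h_j(u)=0$ exactly when $\eta_j(x)>0$. Hence our map is the retraction $y\mapsto\lim_{\kappa\to0}(\kappa^{h_j(u)}y_j)_j$ of $Y(\varrho')$, followed by a homeomorphism given by an element of $H$. The flow in $\kappa\in[0,1]$ contracts the fibers of this retraction. So $\pi_2^*$ is bijective too.
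\end{proof}

Let $P_+=P\cap\RR^n_{\geq0}$. Let $\cN_{I,J}$ be the sheaf on $P_+$ obtained by extending $\cN_J$ by zero from $\{x_i>0\text{ for }i\in I\}$. On $P_+$ the dominating monomials are positive. So a non-zero stalk of $\cR_j$ there is the Laurent polynomial ring in the dominating variables.

\begin{lemma}\label{ideal}
We have $H^0(P_+;\cN_{I,J})=N_{I,J}$, and the higher cohomology vanishes.
\end{lemma}

\begin{proof}
Put $R_\tau=[\tau]\cdot\ZZ[z_a^{\pm1}\mid a\in\tau]$. Then $R=\bigoplus_\tau R_\tau$, compatibly with setting variables equal to $1$. Since $\sigma_\tau$ shrinks as $\tau$ grows, $N_{I,J}$ is the sum of the $R_\tau$ over the $(I,J)$-interior $\tau$. Put $\phi=\prod_{i\in I}x_i\prod_{j\in J}\mu_j$, and let $E_\tau\subset P_+$ be the set where $\phi>0$ and all elements of $\tau$ dominate. As sheaves of abelian groups,
\[
\cN_{I,J}=\bigoplus_\tau R_\tau\otimes\ZZ_{E_\tau},
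\]
where $\tau\subset A_0\sqcup\bigsqcup_{j\in J}A_j$ meets $A_0$. We show that $E_\tau$ is compact and contractible if $\tau$ is $(I,J)$-interior, and that $H_c^*(E_\tau)=0$ otherwise. The natural $R$-linear map from $N_{I,J}$ to the sections is then bijective, and the lemma follows.

Replacing the zero coordinates of a point of $E_\tau$ by tiny positive numbers keeps it in $E_\tau$. So $E_\tau\cap\RR^n_{>0}$ is dense in $E_\tau$. In the coordinates $x=s^v$ this dense subset is a polyhedron $\Pi$. As $0\ll U\ll U'$, it is non-empty exactly when $\tau\in\Delta$, and then its recession cone is $\sigma_\tau$. Take $u$ in the relative interior of $\sigma_\tau$. The flow $x\mapsto\kappa^ux$, $0<\kappa\leq1$, preserves $E_\tau$.

Suppose that $u_i>0$ for some $i\in I$, or $h_j(u)>0$ for some $j\in J$. Then $\tau$ is not interior, and $\phi(\kappa^ux)\leq\kappa^c\phi(x)$ with $c>0$. So the flow is a proper map $E_\tau\times(0,1]\to E_\tau$. The identity of $H_c^*(E_\tau)$ then factors through $H_c^*(E_\tau\times(0,1])=0$.

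Otherwise, $u_i=0$ for $i\in I$, and each $A_j$ with $j\in J$ contains a vector orthogonal to $u$. A non-negative linear form vanishing at $u$ vanishes on $\sigma_\tau$. Hence $\tau$ is interior and $\phi$ has a positive lower bound on $\Pi$, so $E_\tau$ is compact. The flow now extends to $\kappa=0$. It retracts $E_\tau$ onto the projection of $\Pi$ to the coordinates with $u_i=0$, which is a polytope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Decompose $P\times Y(\varrho)$ into the pieces $P_I\times e$. Here $e$ is an open simplex, and $P_I$ is the set where $x_i\notin\RR_{\geq0}$ exactly for $i\in I$. Taking $\arg x_i\in(-2\pi,0)$ identifies $P_I$ with the product of $\{x\in P_+\mid x_i>0\text{ for }i\in I\}$ and an open cube, and trivializes $\cN_J$ along the cube.

Filter the complex of Lemma \ref{prod} by $|I|+\dim e-|J|$. The triple $(I,J,e)$ contributes, with a shift by this number, the complex
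\[
R\Gamma\big(P_+;\cN_{I,J}\otimes_{\Lambda_J}\cS_J(e)\big)\simeq N_{I,J}\otimes^{L}_{\Lambda_J}\cS_J(e).
\]
The isomorphism follows from flatness, the projection formula and Lemma \ref{ideal}. The left side lies in degrees $\geq0$ and the right side in degrees $\leq0$. So both equal $N_{I,J}\otimes_\Lambda\cS_J(e)$.

The spectral sequence thus has a single row, whose terms are the $C^q$. Its differential consists of the augmentations, the simplicial coboundary, and the connecting maps from $I$ to $I\sqcup\{i\}$. The last of these are $\pm(\xi_i-1)$, because the trivializations at $\arg x_i=0$ and $\arg x_i=-2\pi$ differ by $\xi_i$. Hence the row is $C^\bullet$, and \eqref{pull} gives the theorem.
\end{proof}

\begin{example}
Let $Y=\{0\}$, $f_0=x_1$ and $f_1=x_1^a+x_2^b$, with variables $z_0,z_1,z_2$ for the three monomials. The part $J=\emptyset$ of $C^\bullet$ has cohomology $\ZZ$. The part $J=\{1\}$ has cohomology $\ZZ[z_2]/(1+z_2+\cdots+z_2^{b-1})$, on which $T_0=z_2^a$. Both lie in degree $0$. This agrees with the rotation of the $b$ points $x_2^b=-t^a$.
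\end{example}

\section{Counting Jordan blocks}\label{sec:5}

We begin with $Y=\{0\}$. For $\tau\in\Delta$, the vectors $(a,e_j)\in\ZZ^n\times\ZZ^{k+1}$ with $a\in\tau\cap A_j$ are linearly independent. Indeed, a relation among them would also be satisfied by the generic numbers $\omega_a$. Let $d(\tau)$ be the greatest common divisor of the values at $(0,e_0)$ of the integral linear forms vanishing on these vectors. If $\lambda^{d(\tau)}=1$, let $\Vol_\ZZ(\tau)_\lambda$ be the normalized volume of the simplex with these vertices, taken to be $1$ for $\tau=\emptyset$. Otherwise put $\Vol_\ZZ(\tau)_\lambda=0$.

For $Y=\{0\}$ the terms of $C^\bullet$ are $N_{I,J}/\sum_{j\in J}(T_j-1)N_{I,J}$. Let $C_\tau^\bullet$ be the complex of graded $\CC[\theta_a\mid a\in A]$-modules defined in the same way after the substitutions
\[
[\sigma]\mapsto\prod_{a\in\sigma\setminus\tau}\theta_a,\qquad \xi_i-1\mapsto\sum_{a\in A}a_i\theta_a,\qquad T_j-1\mapsto\sum_{a\in A_j}\theta_a.
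\]

\begin{theorem}\label{CI}
Let $Y=\{0\}$ and let $(f_0,\ldots,f_k)$ be non-degenerate. For all $q$, $i\geq1$ and $\lambda\in\CC^*$, the number of Jordan blocks of $\Phi_q$ of size $i$ and eigenvalue $\lambda$ is
\[
\sum_{\tau\in\Delta}\Big\{\sum_{\sigma\subset\tau}(-1)^{|\tau\setminus\sigma|}\Vol_\ZZ(\sigma)_\lambda\Big\}\,n_i^q(\tau).
\]
Here the sum runs over those $\tau$ for which the bracket is non-zero. For them $H^q(C_\tau^\bullet)$ is finite-dimensional, and $n_i^q(\tau)$ is the number of blocks of size $i$ of the nilpotent operator $\sum_{a\in A_0}\theta_a$ on it.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $H^q(C^\bullet)\otimes\CC$ is finite-dimensional. So it is the sum of its completions at points $\zeta\in(\CC^*)^A$. It is killed by $[\sigma]$ for $\sigma\notin\Delta$ and by $T_j-1$ for $j\geq1$. It is also killed by $\xi_i-1$, since the inclusions $N_{I\sqcup\{i\},J}\subset N_{I,J}$ provide a homotopy. Hence only points with $\tau=\{a\mid\zeta_a\neq1\}\in\Delta$ and $\xi_i(\zeta)=T_j(\zeta)=1$ for all $i$ and $j\geq1$ contribute.

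At such a point put $z_a=\zeta_ae^{\theta_a}$. The three substitutions then hold up to units, and the units in $\xi_i-1$ are absorbed by rescaling the terms. So the completion of $C^\bullet\otimes\CC$ at $\zeta$ is that of $C_\tau^\bullet$ at $0$. Being graded, $H^q(C^\bullet_\tau)$ equals its finite-dimensional completion. On it $T_0$ acts as $T_0(\zeta)\exp(\sum_{a\in A_0}\theta_a)$.

It remains to count the points with $T_0(\zeta)=\lambda$. For $\sigma\in\Delta$, the order of the kernel of $(\xi,T)\colon(\CC^*)^\sigma\to(\CC^*)^{n+k+1}$ is the normalized volume of the simplex. The image contains the point with $T_0=\lambda$ and all other coordinates $1$ exactly when $\lambda^{d(\sigma)}=1$. Inclusion--exclusion now gives the bracket.
\end{proof}

We turn to Theorem \ref{cone}. For the rest of this section sheaves have complex coefficients and are algebraically constructible. Put $\PP=\PP^m$. Let $\cQ,\cK$ be complexes on $\PP$, with $\cQ$ carrying an endomorphism. For generic $\gamma\in GL_{m+1}$, the graded vector space with endomorphism
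\[
\langle\cQ,\cK\rangle=H^*(\PP;\cQ\otimes\gamma^*\cK)
\]
is independent of $\gamma$ up to isomorphism.

\begin{lemma}\label{kleiman}
Let $\varphi\colon X\to\PP$ and $h\colon X\to\CC$ be morphisms, and let $\mathcal G$ be a complex on $X$. For generic $\gamma$, the natural map $\psi_h(\mathcal G)\otimes(\gamma\varphi)^*\cK\to\psi_h(\mathcal G\otimes(\gamma\varphi)^*\cK)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $(x,\gamma)\mapsto(x,\gamma\varphi(x))$ from $X\times GL_{m+1}$ to $X\times\PP$ is smooth. So the statement holds on $X\times GL_{m+1}$ by smooth base change and the K\"unneth formula. It passes to generic $\gamma$ by generic base change.
\end{proof}

We recall the structure of the category of perverse sheaves on $\PP$ that are constructible for the Schubert cells (see \cite{CL}, \cite{BC}).
\begin{itemize}
\item The simple objects are $L_e=\CC_{\PP^{m-e}}[m-e]$ for $0\leq e\leq m$. We put $L_{m+1}=0$.
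\item ${\rm Ext}^1(L_e,L_{e'})$ vanishes unless $|e-e'|=1$. In that case it is spanned by the restriction or the Gysin morphism.
\item The projective cover of $L_0$ has Loewy length two. For $0\leq e<m$, the projective cover $P_e$ of $L_{e+1}$ is injective, with radical layers $L_{e+1}$, $L_e\oplus L_{e+2}$, $L_{e+1}$.
\item Ext groups agree with those of the derived category of sheaves \cite[Corollary 3.3.2]{BGS}. In particular $H^*(\PP;P_e)$, a shift of ${\rm Ext}^*(L_0,P_e)$, vanishes.
\end{itemize}

\begin{proposition}\label{bezout}
Let $\cK$ be a perverse sheaf on $\PP$ such that $H^*(\PP;\cK)$ satisfies the hard Lefschetz theorem. There are integers $a_e,b_e\geq0$ such that, for every $\cQ$ with an endomorphism,
\[
\langle\cQ,\cK\rangle\simeq\bigoplus_e\langle\cQ,L_e\rangle^{\oplus a_e}\oplus\bigoplus_e\langle\cQ,P_e\rangle^{\oplus b_e}.
\]
\end{proposition}

\begin{proof}
(A) Let $c(\cdot)$ be an additive or multiplicative one-parameter subgroup of $GL_{m+1}$. Let $\cK'$ be the perverse sheaf of nearby cycles at $s=0$ of the family $c(1/s)^*\cK$. Proper base change gives $H^*(\PP;\cK')\simeq H^*(\PP;\cK)$, compatibly with the hyperplane class. Apply Lemma \ref{kleiman} to this family and a generic translate of $\cQ$. The map in the lemma is natural in $\cQ$, so proper base change also gives $\langle\cQ,\cK'\rangle\simeq\langle\cQ,\cK\rangle$.

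The characteristic cycle of $\cK'$ is the limit of those of $c(1/s)^*\cK$ \cite[Theorem 5.5]{G}. It is therefore invariant under $c$. It is also invariant under every subgroup that is normalized by $c$ and preserves the characteristic cycle of $\cK$. A Borel subgroup has a chain of normal subgroups in which each step adds one such $c$. After finitely many replacements, the characteristic cycle is thus a sum of conormal varieties of the Borel-invariant linear subspaces. So we may assume that $\cK$ is constructible for the Schubert cells.

\smallskip
(B) If ${\rm rad}^2\cK\neq0$, some morphism $P_e\to\cK$ is non-zero on the simple socle of $P_e$. It is then a monomorphism, and it splits because $P_e$ is injective. Removing such summands does not change $H^*(\PP;\cK)$. So we may assume that there is an exact sequence $0\to\cK_1\to\cK\to\cK_2\to0$ with $\cK_1$ and $\cK_2$ semisimple.

The cohomologies of all three terms satisfy hard Lefschetz with center $0$. The same then holds for the kernel of $H^*(\cK_1)\to H^*(\cK)$ and the cokernel of $H^*(\cK)\to H^*(\cK_2)$. The connecting map identifies these two spaces with a shift by one. Both are symmetric about $0$, so both vanish, and the connecting map is zero. Restriction and Gysin morphisms are non-zero on cohomology. Hence the extension class is zero, and $\cK$ is a sum of objects $L_e$.
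\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Replace $Y$ by $Y\times\CC^n$, and add to $f$ another $n$ components with Newton polyhedron $\Gamma$. This changes neither $W$ nor the numbers $\alpha_e,\chi_e$. So we may assume that $m=k-1\geq n$. By Proposition \ref{const} we may take $f$ generic, so that $0$ is isolated in $f^{-1}(0)$, and we may replace $f$ by $\gamma f$ with $\gamma$ generic.

Let $\pi\colon X\to\CC^n$ be the blow-up of the ideal $(f_1,\ldots,f_k)$, and let $\varphi\colon X\to\PP$ be the induced map. Put
\[
\cQ=R\varphi_*\big(\psi_{f_0\circ\pi}(\CC_X)|_{\pi^{-1}(0)}\big),
\]
with its monodromy. Let $\cK$ be the intersection complex of $\PP(Y)$. Lemma \ref{kleiman} and proper base change give
\[
\langle\cQ,\cK\rangle\simeq IH^{*+m-c}(F_0).
\]
We count Jordan blocks of size $i$ and eigenvalue $\lambda$ in degree $n-m-1-l$. Applied to a linear subspace in place of $Y$, the last formula shows that $\langle\cQ,L_e\rangle$ has $\JJ_e$ of them. Let $K_e$ be their number in $\langle\cQ,P_e\rangle$. For $e\geq n$ the Milnor fiber belonging to $L_e$ is empty, so $\langle\cQ,L_e\rangle=\langle\cQ,P_e\rangle=0$. By Proposition \ref{bezout}, the number we want is $\sum_{e<n}(a_e\JJ_e+b_eK_e)$.

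We identify $a_e$ and $b_e$ by applying that proposition to other complexes in place of $\cQ$. The constant sheaf shows that $a_e$ is the dimension of the primitive part of $IH^{e-c}(\PP(Y))$, which is $\alpha_e$. Next take the constant sheaf on $\PP^d\setminus\PP^{d-1}$, extended by zero, for $d\leq m$. Paired with $L_e$, it has Euler characteristic $(-1)^{m-e}$ if $e\leq d$, and $0$ otherwise. Paired with $\cK$, it has Euler characteristic $(-1)^{m-c}\chi_d$. Therefore
\[
a_d+b_d+2b_{d-1}+b_{d-2}=(-1)^{d-c}(\chi_d-\chi_{d-1}).
\]
Comparing with \eqref{beta} gives $b_e=\beta_e$ for $e<m$.

Finally, apply this result to the cone over a smooth quadric of codimension $e<n$ in $\PP$. It is cut out by $e-1$ linear forms and one quadratic form. Composed with the generic map $\gamma f$, these give a non-degenerate complete intersection with polyhedra $\Gamma,\ldots,\Gamma,2\Gamma$. For indices below $m$, the only non-zero $\alpha$ is $\alpha_e=1$, and $\chi_d=1+(-1)^{d-e}$ for $d\geq e$. So \eqref{beta} gives $\sum\beta_dw^d\equiv w^e/(1-w^2)$ modulo $w^m$. Hence
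\[
\JJ_e'=\JJ_e+K_e+K_{e+2}+K_{e+4}+\cdots.
\]
It follows that $K_e=\JJ_e'-\JJ_e-\JJ_{e+2}'+\JJ_{e+2}$, which proves the theorem.
\end{proof}

\begin{example}
Let $Y$ be the variety of $2\times3$ matrices of rank at most one, so that $\PP(Y)=\PP^1\times\PP^2$. The non-zero $\alpha_e$ are $\alpha_2=\alpha_4=1$. We have $\chi_2=3$, $\chi_3=-1$ and $\chi_e=2$ for $e\geq4$. So $\beta_2=2$ and the other $\beta_e$ vanish. The number of Jordan blocks is
\[
2\JJ_2'-\JJ_2-2\JJ_4'+3\JJ_4.
\]
For $n\leq6$ the singularity of $W$ is isolated, and this counts blocks in ordinary cohomology.
\end{example}

\section{Monodromies over arbitrary varieties}\label{sec:6}

Now let $Y$ be arbitrary, and let the $f_j$ be generic with arbitrary finite supports $A_j\not\ni0$. This includes matrices whose entries have unrelated Newton polyhedra. Taking $k=n$ and $f_j=c_jx_j$, it includes a generic function on any algebraic germ.

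The sets $Y(\mu(x))$ are no longer all alike, so we let the radii vary. Put $\mathcal Y=\{(\varrho,y)\mid\varrho\in\RR^k_{\geq0},\ y\in Y(\varrho)\}$. Define $\cS_j$ on $\mathcal Y$ as before, extended by zero over $\varrho_j=0$. Let $\cM_J$ be the derived direct image of $\cS_J$ on $\RR^k_{\geq0}$. We compute direct images with Godement resolutions, so that the augmentations commute strictly.

Put $\TT=\RR\cup\{\infty\}$. Pull $\cM_J$ back to $\TT^k\times(0,1)$ by $(w,s)\mapsto s^w$, and write $\cM_{J,s}$ for its slice at $s$. Take the derived direct image of this pull-back on $\TT^k\times[0,1)$, and let $\cM_J^{\rm trop}$ be its restriction to $s=0$. It depends only on $Y$. All sets involved are definable in the o-minimal structure $\RR_{\exp}$, so triangulation and generic triviality apply to them \cite{DM}.

In the coordinates $x_i=s^{v_i}e^{\sqrt{-1}\theta_i}$, the space $P$ and the sheaves $\cN_J$ do not depend on $s$. Moreover $\mu=s^{h^\omega}$, where $h^\omega\colon P\to\TT^k$ is the piecewise linear map
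\[
h_j^\omega=\min_{a\in A_j}(\langle a,v\rangle+\omega_a).
\]

\begin{theorem}\label{arb}
\begin{enumerate}
\item Each stratum $\RR^{J'}\times\{\infty\}^{k-|J'|}$ of $\TT^k$ carries a finite complete rational fan such that the cohomology sheaves of the $\cM_J^{\rm trop}$ are constant on its relatively open cones. Their stalks are finitely generated over $\Lambda$.
\item For generic positive rational $\omega$ and rational $0\ll U\ll U'$, we have
\[
H^q(F_0;\ZZ)\simeq H^{q+1}\Big(P;\ \bigoplus_J\cN_J\otimes_\Lambda(h^\omega)^*\cM_J^{\rm trop}[|J|]\Big),
\]
where the differential includes the augmentations. The monodromy corresponds to $T_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply Lemma \ref{hardt} to the parts of $\mathcal Y$ above the boxes
\[
\prod_{j\in J'}[w_j^-,w_j^+]\times\prod_{j\notin J'}[L,\infty],
\]
with parameters $s^{w^\pm}$ and $s^L$. The hyperplanes not involving $L$ cut out a fan on the diagonal $w^-=w^+$. Fix generic positive vectors $d^\pm$, and let $w$ range over a compact convex subset $K$ of a relatively open cone. For all small $\delta$ and large $L$, the points $(w-\delta d^-,w+\delta d^+,L)$ lie in a single chamber. So for small $s$ the cohomology of $\cM_{J,s}$ on these boxes is locally constant in $(w,s)$. It is finitely generated, and by Lemma \ref{mono} it does not change as $\delta$ decreases and $L$ increases. The boxes form a neighborhood basis of $w$. Hence restriction maps this constant sheaf on $K$ isomorphically onto the cohomology of $\cM_J^{\rm trop}|_K$.

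\smallskip
2. By \eqref{pull}, proper base change and the projection formula, the assertion holds with $\cM_{J,s}$ in place of $\cM_J^{\rm trop}$, for small $s$. There is a specialization map from the cohomology at $s=0$ to that at small $s$, natural in $J$. It suffices to prove that it is bijective for each $J$. The compact sets
\[
V(\delta,L)=\{(x,w)\in P\times\TT^k\mid|\min(w_j,L)-\min(h_j^\omega(x),L)|\leq\delta\text{ for all }j\}
\]
form a neighborhood basis of the graph of $h^\omega$. By the K\"unneth formula, the source of the specialization map is the direct limit over $\delta$ and $L$ of
\[
H^*\big(V(\delta,L);\ \cN_J\boxtimes_{\Lambda_J}\cM_{J,s}\big),
\]
where $s$ is small depending on $\delta$ and $L$. The map itself is restriction to the graph. We factor this restriction through $V(\delta,\infty)=\bigcap_LV(\delta,L)$.

Fix a small rational $\delta$. In the coordinates $(x,\varrho)$, the sets $V(\delta,L)$ form a semialgebraic family with parameters $(s,s^L)$. By Lemmas \ref{hardt} and \ref{mono}, for $L$ large and $s$ small the restriction to every $V(\delta,L')$ with $L'\geq L$ is bijective. By compactness, so is the restriction to $V(\delta,\infty)$.

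The map $(x,c)\mapsto(x,h^\omega(x)+c)$ from $P\times[-\delta,\delta]^k$ onto $V(\delta,\infty)$ has boxes as fibers, so it preserves cohomology. Push forward to the cube $[-\delta,\delta]^k$. The stalk at $c$ is the cohomology of the $J$-term of \eqref{pull}, with $\omega_a$ replaced by $\omega_a+c_j$ for $a\in A_j$. Since $(\omega,U,U')$ is generic and $\delta$ is small, Lemma \ref{hardt} shows that this direct image is locally constant. So restriction to $c=0$, which is the graph, is bijective.
\end{proof}

Choose $\omega_a$ large whenever $a$ is not a vertex of $\Gamma_j$. Such monomials then never dominate on $P$. Thus, for every $Y$, the integral monodromy of a generic tuple is determined by the Newton polyhedra and the finitely many complexes $\cM_J^{\rm trop}$ with their augmentations.

\end{document}
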